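\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{trace}

\title{\textbf{Spectra of power hypergraphs via a factorization of the resultant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enlarging every edge of a graph $G$ by $k-2$ vertices of its own produces the power hypergraph $G^{(k)}$. Chen, van Dam, and Bu expressed its characteristic polynomial in terms of parity-closed walks in $G$, using the trace formula for tensors and an enumeration of Eulerian digraphs. We give a short proof of their theorem, for all graphs and all $k\geq3$, by factoring the defining resultant with row operations. The factorization gives the multiplicity of each nonzero eigenvalue as an explicit nonnegative combination of multiplicities in signed subgraphs of $G$. The spectral moments of $G^{(k)}$ and the multiplicity of its spectral radius follow directly.
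\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $k\geq3$. If each edge receives $k-2$ additional vertices that lie in no other edge, the result is a $k$-uniform hypergraph $G^{(k)}$, called a power hypergraph. For a single edge, Cooper and Dutle \cite{CD} found its characteristic polynomial to be
\[
\lambda^{k(k-1)^{k-1}-k^{k-1}}(\lambda^k-1)^{k^{k-2}}.
\]
Hyperpaths and starlike hypergraphs were later treated with the Poisson formula for resultants \cite{BFWZ,BC}, and Li, Su, and Fallat \cite{LSF} gave a product formula for all uniform hypertrees.

Chen, van Dam, and Bu dealt with arbitrary $G$ in two steps. In \cite{CDB1}, they obtained the distinct eigenvalues of $G^{(k)}$ from the signed subgraphs of $G$. In \cite{CDB2}, they expressed the spectral moments, and then all multiplicities, in terms of the closed walks of $G$ in which no edge is traversed an odd number of times. The second step starts from the trace formula of Shao, Qi, and Hu \cite{SQH}. It classifies the Eulerian digraphs in that formula, counts their spanning trees with the Matrix-Tree Theorem and a Schur complement, and applies the BEST Theorem twice. It also takes the list of eigenvalues and the rotational symmetry of the spectrum as input. We are not aware of another proof for general $G$. The same method was recently applied to vertex expansions by Lin and Bu \cite{LB}.

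Here we prove the main theorem of \cite{CDB2} without any of these tools. Apart from linear algebra, we need only the basic rules for calculating with resultants. The main point is that the equations of the added vertices factor completely once each is multiplied by its own variable and they are subtracted from one another. The extraneous factor caused by this multiplication is easy to identify and cancel. What remains is a product of determinants of signed subgraphs, which displays the eigenvalues and their multiplicities at the same time.

Several ingredients have precedents. The square-root substitution that leads to signed graphs is used to construct eigenvectors in \cite{CDB1}, extending work of Zhou, Sun, Wang, and Bu \cite{ZSWB}. Multiplying and subtracting equations is the usual way to show that the entries of an eigenvector at twin vertices differ by a root of unity; see for example \cite{CHT}. Bus\'e and Karasoulou \cite{BK} split the resultant of a symmetric system by taking differences of its equations. Averaging over signs to select walks is taken from \cite[Theorem 3.1]{CDB2}. Our contribution is to carry out the eigenvector manipulations inside the resultant, where they retain the multiplicities.

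\subsection{Organization of the paper}

Section \ref{sec:pre} fixes notation and states the rules for resultants. Section \ref{sec:fac} contains two factorization lemmas, which we combine in Section \ref{sec:mult} into an explicit formula for the multiplicities (Theorem \ref{thm:mult}). In Section \ref{sec:walks}, we deduce the expressions of \cite{CDB2} for the spectral moments and the characteristic polynomial (Theorem \ref{thm:main}). Section \ref{sec:radius} treats the spectral radius.

\section{Preliminaries}\label{sec:pre}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m\geq1$ edges, and $k\geq3$. We put $r=k-2$ and $[r]=\{1,\ldots,r\}$. The hypergraph $G^{(k)}$ has $\nu=n+rm$ vertices. Those outside $V$ are its \emph{core vertices}.

\subsection{The resultant}

A \emph{form} is a homogeneous polynomial over $\mathbb{C}$. Let $f_1,\ldots,f_\nu$ be forms of positive degrees $d_1,\ldots,d_\nu$ in $x_1,\ldots,x_\nu$. Their resultant $\Res(f_1,\ldots,f_\nu)$ is a polynomial in their coefficients, homogeneous of degree $d_1\cdots d_\nu/d_i$ in those of $f_i$. It has the following classical properties.

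\begin{lem}[{\cite[Chapter 3]{CLO}, \cite[\S5]{Jou}}]\label{lem:res}\leavevmode
\begin{enumerate}
\item[(a)] The resultant is zero if and only if the forms have a common nonzero root.
\item[(b)] $\Res(c_1x_1^{d_1},\ldots,c_\nu x_\nu^{d_\nu})=\prod_i c_i^{d_1\cdots d_\nu/d_i}$ for all $c_1,\ldots,c_\nu\in\mathbb{C}$.
\item[(c)] $\Res(\ldots,fg,\ldots)=\Res(\ldots,f,\ldots)\Res(\ldots,g,\ldots)$.
\item[(d)] The resultant is unchanged if $f_i$ is replaced by $f_i+hf_j$, where $j\neq i$ and $h$ is a form of degree $d_i-d_j$.
\item[(e)] Substituting $x_i=z_i^2$ for all $i$ raises the resultant to the power $2^{\nu-1}$.
\end{enumerate}
\end{lem}

We refer to these as rules (a)--(e). Rule (e) is a special case of the chain rule for resultants; see also \cite{CMW}. We mostly use rule (d) as follows: if $y-y'$ is one of the arguments, then $y$ may be replaced by $y'$ in the others. The arguments will never be permuted, so no signs arise.

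\subsection{The spectrum of a power hypergraph}

For a vertex $i$ of $G^{(k)}$, let $F_i=\sum_{h\ni i}\prod_{j\in h\setminus\{i\}}x_j$, where $h$ runs over the hyperedges containing $i$. The \emph{characteristic polynomial} $\phi_k(\lambda)$ of (the adjacency tensor of) $G^{(k)}$ is the resultant of the $\nu$ forms $\lambda x_i^{k-1}-F_i$ \cite{CD,Qi}. It is monic of degree $\nu(k-1)^{\nu-1}$. Its roots, counted with multiplicity, are the \emph{eigenvalues} of $G^{(k)}$, and the sum of their $d$-th powers is the \emph{spectral moment} $\mathrm{S}_d(G^{(k)})$. We will work with the reversed polynomial, which by homogeneity is
\begin{equation}\label{eq:psi}
\psi(t):=t^{\nu(k-1)^{\nu-1}}\phi_k(1/t)=\Res\bigl(x_1^{k-1}-tF_1,\ldots,x_\nu^{k-1}-tF_\nu\bigr).
\end{equation}

\subsection{Signed subgraphs and their weights}

Let $\emptyset\neq U\subseteq V$ and $s\in\{0,1,-1\}^E$. Define the symmetric $U\times U$ matrix $A_{U,s}$ to have $(u,v)$-entry $s_e$ if $e=\{u,v\}\in E$, and $0$ otherwise. These are exactly the adjacency matrices of the signed subgraphs of $G$. Sums and products over $U,s$ range over all such pairs. Put
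\[
a(1)=a(-1)=k^{k-3},\qquad a(0)=(k-1)^{k-2}-2k^{k-3}.
\]
Then $a(0)=0$ for $k=3$. For $k\geq4$, Bernoulli's inequality gives $(1-1/k)^{k-2}>2/k$, so $a(0)>0$. The \emph{weight} of the pair $(U,s)$ is
\begin{equation}\label{eq:weight}
\omega(U,s)=2^{-n}k^{|U|-1}(k-2)^{n-|U|}\prod_{e\in E}a(s_e).
\end{equation}
Thus $2^n\omega(U,s)$ is a nonnegative integer, and $\omega(U,-s)=\omega(U,s)$.

\section{The factorization of the resultant}\label{sec:fac}

We first split the forms that belong to the core vertices of one hyperedge. We then evaluate the type of resultant that remains when this has been done for all hyperedges.

\subsection{The core vertices}

Let $Z$ be the multiset in $\mathbb{C}^r$ that consists of $a(0)$ copies of the zero vector and the $2k^{k-3}$ vectors
\begin{equation}\label{eq:Z}
\eta=\xi\cdot(1,\zeta_2,\ldots,\zeta_r),\qquad\text{where }\zeta_2^k=\cdots=\zeta_r^k=1\text{ and }\xi^2=\zeta_2\cdots\zeta_r.
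\end{equation}
For such a vector, $\eta_1\cdots\eta_r=\xi^k=\pm1$. If $k=3$, the vectors are $\eta=\xi=\pm1$. If $k\geq4$, we can choose the $2k$-th root of unity $\xi$ and the $k$-th roots of unity $\zeta_3,\ldots,\zeta_r$ freely, and they determine $\zeta_2$. In both cases the two signs occur equally often. Hence
\begin{equation}\label{eq:count}
\text{exactly $a(\epsilon)$ members of $Z$ satisfy $\eta_1\cdots\eta_r=\epsilon$, for $\epsilon\in\{0,1,-1\}$.}
\end{equation}

\begin{lem}\label{lem:core}
Fix all but $r$ arguments of the resultant, and write $\langle h_1,\ldots,h_r\rangle$ for its value when the remaining arguments are $h_1,\ldots,h_r$. Let $q,y_1,\ldots,y_r$ be quadratic forms, and let $g_i=y_i^{k-1}-q^2\prod_{j\neq i}y_j$ for $i\in[r]$. Then
\[
\langle g_1,\ldots,g_r\rangle=\prod_{\eta\in Z}\langle y_1-\eta_1q,\ldots,y_r-\eta_rq\rangle .
\]
\end{lem}

\begin{proof}
Let $R=\langle y_1,\ldots,y_r\rangle$. Both sides of the claim are polynomials in the coefficients of all forms involved, including the fixed ones. Since $R$ is not the zero polynomial in these coefficients, we may assume that $R\neq0$. We compute $Q=\langle y_1g_1,\ldots,y_rg_r\rangle$ in two ways.

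First, rule (c) splits $Q$ into one factor for each $T\subseteq[r]$, with $g_i$ in the positions $i\in T$ and $y_j$ in the positions $j\notin T$. If $T\neq[r]$, then some $y_j$ is an argument, and rule (d) reduces each $g_i$ with $i\in T$ to $y_i^{k-1}$. The factor is then $R^{(k-1)^{|T|}}$. As $\sum_{T\subseteq[r]}(k-1)^{|T|}=k^r$, we obtain
\begin{equation}\label{eq:first}
Q=\langle g_1,\ldots,g_r\rangle\,R^{\,k^{k-2}-(k-1)^{k-2}}.
\end{equation}

Second, we have $y_ig_i=y_i^k-q^2y_1\cdots y_r$. Subtracting the first argument from the others turns them into $y_i^k-y_1^k=\prod_{\zeta^k=1}(y_i-\zeta y_1)$. Therefore
\[
Q=\prod_{\zeta_2,\ldots,\zeta_r}\langle y_1g_1,\;y_2-\zeta_2y_1,\ldots,y_r-\zeta_ry_1\rangle,
\]
where the product is over all $k^{k-3}$ tuples of $k$-th roots of unity. In each factor, rule (d) reduces $y_1g_1$ to
\[
y_1^k-\zeta_2\cdots\zeta_r\,q^2y_1^{k-2}=y_1^{k-2}(y_1-\xi q)(y_1+\xi q),\qquad\xi^2=\zeta_2\cdots\zeta_r.
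\]
Split this product by rule (c), and then add $\zeta_i$ times the first argument to the $i$-th, for each $i\geq2$. Each of the $k-2$ factors $y_1$ gives $R$, and the other two factors give the vectors \eqref{eq:Z} that belong to $\pm\xi$. Thus
\begin{equation}\label{eq:second}
Q=R^{\,(k-2)k^{k-3}}\prod_{\eta\in Z,\ \eta\neq0}\langle y_1-\eta_1q,\ldots,y_r-\eta_rq\rangle .
\end{equation}
When we equate \eqref{eq:first} and \eqref{eq:second} and cancel, the remaining exponent of $R$ is
\[
(k-2)k^{k-3}-k^{k-2}+(k-1)^{k-2}=a(0).
\]
This is the contribution of the zero vectors in $Z$.
\end{proof}

\subsection{The vertices of the graph}

In the next lemma, both the variables $z_i$ and the arguments of the resultant are indexed by the vertices of $G^{(k)}$.

\begin{lem}\label{lem:minors}
Let $B$ be a complex $V\times V$ matrix with principal submatrices $B_U$. For each core vertex $j$, let $q_j$ be a quadratic form (possibly zero) in the variables $z_u$, $u\in V$. Then the resultant of the forms
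\[
z_u^{k-2}\sum_{v\in V}B_{uv}z_v^k\quad(u\in V),\qquad\qquad z_j^2-q_j\quad(j\notin V)
\]
equals
\[
\prod_{\emptyset\neq U\subseteq V}(\det B_U)^{2^{\nu-n}k^{|U|-1}(k-2)^{n-|U|}}.
\]
\end{lem}

\begin{proof}
Replace each $q_j$ by $cq_j$, where $c\in\mathbb{C}$. For every $c$, the system has a nonzero root if and only if its first $n$ forms have a nonzero root in $\mathbb{C}^V$. By rule (a), the resultant is a polynomial in $c$ that vanishes everywhere or nowhere. It is therefore constant, and we may take $c=0$.

By rule (c), the resultant is now $\prod_{U\subseteq V}R_U^{\,2^{\nu-n}(k-2)^{n-|U|}}$. Here $R_U$ is the resultant with $\sum_vB_{uv}z_v^k$ in each position $u\in U$ and $z_i$ in every other position $i$. We have $R_\emptyset=1$, so it remains to show that $R_U=(\det B_U)^{k^{|U|-1}}$ for $U\neq\emptyset$.

By rule (d), we may delete the terms $B_{uv}z_v^k$ with $v\notin U$. If $B_U$ is singular, then $R_U=0$ by rule (a). Otherwise, $B_U$ can be made diagonal by adding multiples of rows to other rows. This changes neither $\det B_U$ nor $R_U$, and rule (b) gives the claim.
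\end{proof}

\section{The multiplicities via signed subgraphs}\label{sec:mult}

We now apply the two lemmas to \eqref{eq:psi}. Write $\mult(\theta,X)$ for the multiplicity of $\theta$ as an eigenvalue of a matrix $X$, which is $0$ if $\theta$ is not an eigenvalue.

\begin{thm}\label{thm:mult}
Let $k\geq3$. The multiplicity of a complex number $\lambda\neq0$ as a root of $\phi_k$ is
\[
\sum_{U,s}\omega(U,s)\mult(\lambda^k,A_{U,s}^2).
\]
\end{thm}

\begin{proof}
In \eqref{eq:psi}, put $t=\tau^2$ and substitute $x_i=z_i^2$ for all $i$. By rule (e), the new system has resultant $\psi(\tau^2)^{2^{\nu-1}}$. For an edge $e=\{u,v\}$, let $y_{e,1},\ldots,y_{e,r}$ be the forms $z_j^2$ of its core vertices $j$, and let $q_e=\tau z_uz_v$. The system then consists of
\[
f_u=z_u^{2k-2}-\tau^2\sum_{e=\{u,v\}\in E}z_v^2\,y_{e,1}\cdots y_{e,r}
\qquad\text{and}\qquad
g_{e,i}=y_{e,i}^{k-1}-q_e^2\prod_{j\neq i}y_{e,j},
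\]
for $u\in V$, $e\in E$, and $i\in[r]$.

Apply Lemma \ref{lem:core} to each edge in turn. This gives one factor for each choice of members $\eta_e\in Z$, $e\in E$, namely the resultant of the forms $f_u$ and $y_{e,i}-\eta_{e,i}q_e$. Put $s_e=\eta_{e,1}\cdots\eta_{e,r}$. By rule (d), we may replace $y_{e,1}\cdots y_{e,r}$ by $s_eq_e^{k-2}$ in $f_u$, which becomes
\[
z_u^{k-2}\Bigl(z_u^k-\tau^k\sum_{e=\{u,v\}\in E}s_ez_v^k\Bigr).
\]
The factor is thus given by Lemma \ref{lem:minors} with $B=I-\tau^kA_{V,s}$. By \eqref{eq:count}, each $s$ arises from $\prod_ea(s_e)$ choices. In view of \eqref{eq:weight}, we have shown that
\[
\psi(\tau^2)^{2^{\nu-1}}=\prod_{U,s}\det(I-\tau^kA_{U,s})^{2^\nu\omega(U,s)}.
\]
Replacing $s$ by $-s$ gives the same identity with $I+\tau^kA_{U,s}$. The product of the two identities is
\[
\psi(t)^{2^\nu}=\prod_{U,s}\det(I-t^kA_{U,s}^2)^{2^\nu\omega(U,s)}.
\]
Now compare the orders of vanishing at $t=1/\lambda$.
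\end{proof}

Let $\sigma_1^2,\ldots,\sigma_\varsigma^2$ be the distinct squares of nonzero eigenvalues of signed subgraphs of $G$. Theorem \ref{thm:mult} says that
\begin{equation}\label{eq:phi}
\phi_k(\lambda)=\lambda^{\mu_0(k)}\prod_{i=1}^{\varsigma}(\lambda^k-\sigma_i^2)^{\mu_i(k)},
\qquad
\mu_i(k)=\sum_{U,s}\omega(U,s)\mult(\sigma_i^2,A_{U,s}^2)\quad(i\geq1),
\end{equation}
where $\mu_0(k)$ is determined by the degree. For $k\geq4$, all weights are positive. For $k=3$, the weight is positive exactly when $s$ has no zero entry, and these pairs give the signed induced subgraphs. So we also recover the description of the nonzero eigenvalues in \cite{CDB1}.

For example, if $G$ is a single edge, only the two pairs $(V,\pm1)$ contribute. Each has weight $k^{k-2}/4$ and $A_{V,s}^2=I_2$, which gives the exponent $k^{k-2}$ of Cooper and Dutle. If $G$ is a triangle and $k=3$, each of the eight sign functions $s$ has $\omega(U,s)=3^{|U|-1}/8$. The matrix $A_{U,s}^2$ has eigenvalues $4,1,1$ for $|U|=3$ and $1,1$ for $|U|=2$. Hence $\phi_3(\lambda)=\lambda^{57}(\lambda^3-1)^{36}(\lambda^3-4)^9$.

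\section{The characteristic polynomial via parity-closed walks}\label{sec:walks}

To pass from \eqref{eq:phi} to the formulation in \cite{CDB2}, we expand traces of ordinary matrices. As usual, a closed walk has a starting vertex and a direction. It is \emph{parity-closed} if it traverses no edge an odd number of times, and \emph{covering} if it omits no edge of the graph.

Let $\mathcal{G}(\ell)$ contain one graph from each isomorphism class of connected subgraphs of $G$ with at most $\ell$ edges. For such a graph $H$, let $N_G(H)$ count its copies in $G$, and let $p_d(H)$ count its covering parity-closed walks of length $d$. If $H$ has $n'$ vertices and $m'$ edges, put
\[
D_k(H)=\frac{2^{m'-n'}k^{m'(k-3)+n'}}{(k-1)^{n'+m'(k-2)-1}}.
\]

\begin{lem}\label{lem:walks}
For every $\ell\geq1$,
\[
k\sum_{U,s}\omega(U,s)\tr(A_{U,s}^{2\ell})=(k-1)^{\nu-1}\sum_{H\in\mathcal{G}(\ell)}D_k(H)\,p_{2\ell}(H)\,N_G(H).
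\]
\end{lem}

\begin{proof}
Consider a closed walk of length $2\ell$ in $G$ that traverses each edge $e$ exactly $c_e$ times. Let $H$ be the subgraph that it traces out, with $n'$ vertices and $m'$ edges. The walk contributes $\prod_es_e^{c_e}$ to $\tr(A_{U,s}^{2\ell})$ if $V(H)\subseteq U$, where $0^0=1$, and it contributes nothing otherwise. Its contribution to the left side is therefore
\[
\Bigl(2^{-n}\sum_{U\supseteq V(H)}k^{|U|}(k-2)^{n-|U|}\Bigr)\prod_{e\in E}\Bigl(\sum_{\epsilon\in\{0,1,-1\}}a(\epsilon)\epsilon^{c_e}\Bigr).
\]
By the binomial theorem, the first factor is $(k/2)^{n'}(k-1)^{n-n'}$. The factor of an edge $e$ is $(k-1)^{k-2}$ if $c_e=0$, it is $0$ if $c_e$ is odd, and it is $2k^{k-3}$ otherwise. So only parity-closed walks contribute, and each of them contributes
\[
(k/2)^{n'}(k-1)^{n-n'}(2k^{k-3})^{m'}(k-1)^{(k-2)(m-m')}=(k-1)^{\nu-1}D_k(H).
\]
Such a walk has $m'\leq\ell$. Grouping the walks by $H$ completes the proof.
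\end{proof}

Write $\mathcal{G}(\varsigma)=\{H_1,\ldots,H_\chi\}$. Following \cite{CDB2}, define a $\varsigma\times\varsigma$ matrix $\mathrm{M}$, a $\varsigma\times\chi$ matrix $\mathrm{P}$, a diagonal $\chi\times\chi$ matrix $\mathrm{D}(k)$, and a column vector $N$ by
\[
\mathrm{M}_{\ell i}=\sigma_i^{2\ell},\qquad
\mathrm{P}_{\ell j}=p_{2\ell}(H_j),\qquad
\mathrm{D}(k)_{jj}=D_k(H_j),\qquad
N_j=N_G(H_j).
\]
We arrive at the theorem of Chen, van Dam, and Bu \cite[Proposition 4.8 and Theorem 5.1]{CDB2}.

\begin{thm}\label{thm:main}
Let $k\geq3$ and $\nu=|V|+(k-2)|E|$. Then $\mathrm{S}_d(G^{(k)})=0$ if $k\nmid d$, and for all $\ell\geq1$,
\begin{equation}\label{eq:moments}
\mathrm{S}_{\ell k}(G^{(k)})=(k-1)^{\nu-1}\sum_{H\in\mathcal{G}(\ell)}D_k(H)\,p_{2\ell}(H)\,N_G(H).
\end{equation}
Moreover, $\phi_k(\lambda)=\lambda^{\mu_0(k)}\prod_{i=1}^{\varsigma}(\lambda^k-\sigma_i^2)^{\mu_i(k)}$, where
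\[
\mu_i(k)=\frac{(k-1)^{\nu-1}}{k}\bigl(\mathrm{M}^{-1}\mathrm{P}\mathrm{D}(k)N\bigr)_i\quad(1\leq i\leq\varsigma),
\qquad
\mu_0(k)=\nu(k-1)^{\nu-1}-k\sum_{i=1}^{\varsigma}\mu_i(k).
\]
\end{thm}

\begin{proof}
We start from \eqref{eq:phi}. The $d$-th powers of the roots of $\lambda^k-\sigma_i^2$ sum to $0$ if $k\nmid d$, and to $k\sigma_i^{2\ell}$ if $d=\ell k$. This proves the first claim and shows that
\[
\mathrm{S}_{\ell k}(G^{(k)})=k\sum_{i=1}^{\varsigma}\mu_i(k)\sigma_i^{2\ell}=k\sum_{U,s}\omega(U,s)\tr(A_{U,s}^{2\ell}).
\]
Lemma \ref{lem:walks} now gives \eqref{eq:moments}. Since $p_{2\ell}(H)=0$ when $H$ has more than $\ell$ edges, the equations for $\ell=1,\ldots,\varsigma$ read
\[
k\,\mathrm{M}\,(\mu_1(k),\ldots,\mu_\varsigma(k))^{\top}=(k-1)^{\nu-1}\mathrm{P}\mathrm{D}(k)N.
\]
The numbers $\sigma_i^2$ are distinct and nonzero, so the Vandermonde-type matrix $\mathrm{M}$ is invertible. This gives $\mu_i(k)$ for $i\geq1$, and the degree of $\phi_k$ gives $\mu_0(k)$.
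\end{proof}

\section{The spectral radius and its multiplicity}\label{sec:radius}

Theorem \ref{thm:mult} also yields \cite[Theorem 7.2]{CDB2}, with no need for limits of spectral moments. For this particular eigenvalue, a general approach is now available as well. Zheng \cite{Zheng} proved the conjecture of Fan \cite{Fan} that, in a connected uniform hypergraph, its multiplicity equals the number of its eigenvectors up to scaling. We do not use that result.

\begin{thm}\label{thm:radius}
Let $G$ be connected with spectral radius $\rho$, and let $k\geq3$. Then $G^{(k)}$ has spectral radius $\rho^{2/k}$, and this is an eigenvalue of multiplicity $k^{|E|(k-3)+|V|-1}$.
\end{thm}

\begin{proof}
Let $A$ be the adjacency matrix of $G$. Let $x$ be a real unit eigenvector of $A_{U,s}$ with eigenvalue $\sigma$, extended by zeros to $V$, and let $|x|$ be its entrywise absolute value. Then
\[
|\sigma|=\Bigl|2\sum_{e=\{u,v\}\in E}s_ex_ux_v\Bigr|\leq|x|^{\top}A|x|\leq\rho.
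\]
By Theorem \ref{thm:mult}, no eigenvalue of $G^{(k)}$ has modulus larger than $\rho^{2/k}$.

If $\sigma=\rho$, then $|x|$ is the Perron vector of $G$, and all terms $s_ex_ux_v$ are positive. Hence $U=V$, and $s_{\{u,v\}}=\delta_u\delta_v$ on all edges, where $\delta_u$ is the sign of $x_u$. Conversely, if $s$ arises in this way from some $\delta\in\{1,-1\}^V$, then $A_{V,s}$ is similar to $A$ and has $\rho$ as a simple eigenvalue. As $G$ is connected, $s$ determines $\delta$ up to sign, so there are $2^{n-1}$ such $s$. Each has weight $2^{-n}k^{n-1+m(k-3)}$.

The map $s\mapsto-s$ shows that the eigenvalue $-\rho$ contributes the same amount as $\rho$. Thus the multiplicity of $\rho^{2/k}$ is
\[
\sum_{U,s}\omega(U,s)\mult(\rho^2,A_{U,s}^2)=2\cdot2^{n-1}\cdot2^{-n}k^{n-1+m(k-3)}=k^{m(k-3)+n-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFWZ}
Yan-Hong Bao, Yi-Zheng Fan, Yi Wang, and Ming Zhu.
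A combinatorial method for computing characteristic polynomials of starlike hypergraphs.
arXiv:1806.06199, 2018.

\bibitem{BC}
Changjiang Bu and Lixiang Chen.
The reduced formula of the characteristic polynomial of hypergraphs and the spectrum of hyperpaths.
arXiv:1812.09013, 2018.

\bibitem{BK}
Laurent Bus\'e and Anna Karasoulou.
Resultant of an equivariant polynomial system with respect to the symmetric group.
arXiv:1407.2799, 2014.

\bibitem{CHT}
Kau\^e Cardoso, Carlos Hoppen, and Vilmar Trevisan.
The spectrum of a class of uniform hypergraphs.
arXiv:1909.00234, 2019.

\bibitem{CDB1}
Lixiang Chen, Edwin R. van Dam, and Changjiang Bu.
All eigenvalues of the power hypergraph and signed subgraphs of a graph.
arXiv:2209.03709, 2022.

\bibitem{CDB2}
Lixiang Chen, Edwin R. van Dam, and Changjiang Bu.
Spectra of power hypergraphs and signed graphs via parity-closed walks.
arXiv:2302.10496, 2023. Statement numbers refer to this version.

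\bibitem{CMW}
Charles Ching-an Cheng, James H. McKay, and Stuart Sui-Sheng Wang.
A chain rule for multivariable resultants.
\emph{Proceedings of the American Mathematical Society}, 123:1037--1047, 1995.

\bibitem{CD}
Joshua Cooper and Aaron Dutle.
Spectra of uniform hypergraphs.
\emph{Linear Algebra and its Applications}, 436(9):3268--3292, 2012.

\bibitem{CLO}
David Cox, John Little, and Donal O'Shea.
\emph{Using Algebraic Geometry}.
Springer, second edition, 2005.

\bibitem{Fan}
Yi-Zheng Fan.
The multiplicity of eigenvalues of nonnegative tensors and hypergraphs.
arXiv:2410.20830, 2024.

\bibitem{Jou}
Jean-Pierre Jouanolou.
Le formalisme du r\'esultant.
\emph{Advances in Mathematics}, 90(2):117--263, 1991.

\bibitem{LSF}
Honghai Li, Li Su, and Shaun Fallat.
On a relationship between the characteristic and matching polynomials of a uniform hypertree.
arXiv:2306.16247, 2023.

\bibitem{LB}
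Ge Lin and Changjiang Bu.
Spectral moments and characteristic polynomials of vertex expansion hypergraphs of graphs.
arXiv:2609.05897, 2026.

\bibitem{Qi}
Liqun Qi.
Eigenvalues of a real supersymmetric tensor.
\emph{Journal of Symbolic Computation}, 40(6):1302--1324, 2005.

\bibitem{SQH}
Jiayu Shao, Liqun Qi, and Shenglong Hu.
Some new trace formulas of tensors with applications in spectral hypergraph theory.
\emph{Linear and Multilinear Algebra}, 63(5):971--992, 2015.

\bibitem{Zheng}
Ya-Nan Zheng.
On two conjectures in spectral hypergraph theory.
arXiv:2601.04514, 2026.

\bibitem{ZSWB}
Jiang Zhou, Lizhu Sun, Wenzhe Wang, and Changjiang Bu.
Some spectral properties of uniform hypergraphs.
\emph{Electronic Journal of Combinatorics}, 21(4):P4.24, 2014.

\end{thebibliography}
\end{document}
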